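\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\partial}
\renewcommand\div{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title[Area monotonicity in the sphere]{Area monotonicity and the prescribed point estimate for minimal submanifolds in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove monotonicity formulae for minimal submanifolds in a geodesic ball of the sphere, valid for every radius up to $\pi/2$, every prescribed point and every dimension $k\geq 2$. In codimension at most three they give the sharp area bound for minimal submanifolds through the prescribed point. Naff and Zhu had obtained this bound under restrictions on the radius, the point and the dimension. For hypersurfaces, our formula involves only unweighted areas. In arbitrary codimension, we obtain the sharp bound after averaging over the radius.
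\end{abstract}
\maketitle

\section{Introduction}

Brendle and Hung \cite{BH17} proved that a flat disk has least area among minimal submanifolds of a Euclidean ball which contain a given point, as conjectured by Alexander, Hoffman and Osserman \cite{AHO74}. Zhu \cite{Zhu18} then derived this estimate from a monotonicity formula. Naff and Zhu \cite{NZa, NZb} found analogues of both results in hyperbolic space, and partial analogues in the sphere. This note concerns the cases left open in the sphere.

Let $B^n_R\subset \Sp^n$ be the open geodesic ball with centre $o$ and radius $R\in(0,\frac{\pi}{2}]$, and let $r$ be the distance from $o$. Given $y\in B^n_R$, let $\Sigma_0\subset B^n_R$ be a totally geodesic $k$-disk whose closest point to $o$ is $y$. Its radius $\underline{r}(y)$ satisfies $\cos\underline{r}(y)=\cos R/\cos r(y)$. The \emph{prescribed point estimate} asserts that $|\Sigma|\geq|\Sigma_0|$ for every $k$-dimensional minimal submanifold $\Sigma\subset B^n_R$ with $y\in\Sigma$ and $\pr\Sigma\subset\pr B^n_R$. It is classical for $y=o$. In \cite{NZa} it is proved for $k=1$, and when
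\begin{equation}\label{eq:NZ}
\cos(R+r(y))\geq\sqrt{2/k},
\end{equation}
or a somewhat weaker technical condition, holds. The spherical monotonicity formula of \cite{NZb} also requires \eqref{eq:NZ}. This condition excludes all surfaces, and in each dimension it excludes all balls close to a hemisphere. Our formulae need no such condition.

\begin{theorem}\label{thm:main}
Let $k\geq2$ and $R\in(0,\frac{\pi}{2}]$. Suppose that $\Sigma$ is a $k$-dimensional minimal submanifold in $B^n_R\subset\Sp^n$ with $\pr\Sigma\subset\pr B^n_R$, and that $y\in\Sigma$. For $t\in(0,R)$ define
\begin{align*}
Q(t)&:=\frac{|\Sigma\cap B^n_t|-|\Sigma_0\cap B^n_t|}{\cos t},\\
\widetilde Q(t)&:=\int_{\Sigma\cap B^n_t}(\cos r-\cos t)-\int_{\Sigma_0\cap B^n_t}(\cos r-\cos t).
\end{align*}
\begin{enumerate}
\item If $n=k+1$, then $Q$ is monotone increasing.
\item If $n\leq k+3$, then $\widetilde Q$ is monotone increasing; equivalently, $Q\geq0$.
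\item For every $n$, we have $\widetilde Q\geq 0$.
\end{enumerate}
In (1) and (2), the monotone quantity is constant if and only if $\Sigma$ is a totally geodesic disk whose closest point to $o$ is $y$.
\end{theorem}

Since $\widetilde Q(t)=\int_0^t Q(h)\cos h\sin h\,dh$, each statement is an integrated form of the one before it. Part (2) gives the prescribed point estimate in codimension at most three, for all $R$ and $y$ (Corollary \ref{cor:area}). In particular, it settles the problem for surfaces in $\Sp^3$, $\Sp^4$ and $\Sp^5$. For $R=\frac{\pi}{2}$, it says that a minimal submanifold of codimension at most three in a hemisphere, with boundary on the equator, has area at least $\frac12|\Sp^k|$.

The classical monotonicity formulae in the sphere \cite{GS87, CG92} carry a weight involving $|\nabla^\top r|$, and \cite{NZb} points out the lack of an area monotonicity even when $y=o$. Part (1) supplies one for hypersurfaces. It concerns the difference of the areas, and we do not decide whether their ratio is monotone. Part (3) follows from a weighted monotonicity formula (Theorem \ref{thm:weighted}) which holds without any restriction on $n$, $R$ or $y$. In codimension four or more, however, we obtain the area estimate only in this averaged form, and the estimate itself remains open outside the range of \cite{NZa}.

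Part (3) is proved with a vector field of the type used in \cite{BH17, NZa}. For (1) and (2) we use instead the distance $\rho$ from $\Sigma$, and integrate over the ambient ball. Minimality enters through the Jacobian estimate of Heintze and Karcher \cite{HK78}. The idea of bounding the area from below by such a Jacobian estimate is familiar from Brendle's proof \cite{Br21} of the isoperimetric inequality. That inequality is sharp in codimension two, and Han and Xu \cite{HX26} have extended it to codimension four. It implies the Euclidean prescribed point estimate, as observed in \cite{AHO74}, but we know of no spherical version that would do the same.

We show in Lemma \ref{lem:criterion} that $\int_\Sigma\psi(r,0)$ is bounded below by its value on a totally geodesic disk whenever $\psi(r,\rho)$ satisfies:
\begin{itemize}
\item (support condition) $\psi$ vanishes for $r+\rho$ close to $R$ or larger;
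\item (wave equation) $\psi$ solves a certain linear hyperbolic equation in $(r,\rho)$;
\item (sign condition) $\psi\geq0$.
\end{itemize}
The equation is of Euler--Poisson--Darboux type, and we solve it explicitly by Riemann's method (see \cite{CH62}). The main work is to verify the sign condition, and this is where the codimension is restricted.

\section{Preliminaries}

Throughout, $k\geq2$ and $\ell:=n-k\geq 1$. We take $\Sigma$ to be a nonempty smooth embedded minimal submanifold of finite area which is closed as a subset of $B^n_R$. This covers compact submanifolds with boundary in $\pr B^n_R$. We write
\[
V(t):=|\Sigma\cap B^n_t|,\qquad d:=\dist(o,\Sigma).
\]
The function $V$ is left-continuous. Let $V_\delta(t)$ be the area in $B^n_t$ of a totally geodesic $k$-disk at distance $\delta$ from $o$. Thus $V_\delta(t)=0$ for $t\leq\delta$, and otherwise
\[
V_\delta(t)=|\Sp^{k-1}|\int_0^{\arccos(\cos t/\cos\delta)}\sin^{k-1}h\,dh .
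\]
If $y\in\Sigma$, then $d\leq r(y)$, and differentiating in $\delta$ gives
\begin{equation}\label{eq:disks}
\frac{V_d(t)-V_{r(y)}(t)}{\cos t}=|\Sp^{k-1}|\int_d^{r(y)}\mathbf{1}_{\{\delta<t\}}\Big(1-\frac{\cos^2t}{\cos^2\delta}\Big)^{\frac{k-2}{2}}\frac{\sin\delta}{\cos^2\delta}\,d\delta .
\end{equation}
The right side is nonnegative and monotone increasing in $t$. This will allow us to compare $\Sigma$ with a disk at distance $d$ rather than with $\Sigma_0$.

\subsection{The function $\rho$}
Set $\rho:=\dist(\cdot,\Sigma)$ and $U:=\{r+\rho<R\}$. The function $\rho$ is Lipschitz, and almost everywhere on $U$ we may define
\[
X:=\frac{\nabla\rho}{\sin^{\ell-1}\rho\,\cos^k\rho}.
\]
The following is a form of the Heintze--Karcher comparison \cite{HK78}.

\begin{lemma}\label{lem:HK}
The field $X$ is locally integrable on $U$. There is a measurable function $\mathcal K\geq0$ on $U$, which vanishes almost everywhere if and only if $\Sigma$ is totally geodesic, such that
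\begin{equation}\label{eq:HK}
-\int_U\langle X,\nabla f\rangle+\int_U\mathcal K f\leq|\Sp^{\ell-1}|\int_\Sigma f
\end{equation}
for every Lipschitz function $f\geq0$ with compact support in $U$. Equality holds if $\Sigma$ is a totally geodesic disk.
\end{lemma}

\begin{proof}
For a unit normal $\nu$ at $x\in\Sigma$, let $c(x,\nu)>0$ be the supremum of those $h$ for which $p=\exp_x(h\nu)$ lies in $U$ and $\rho(p)=h$. All smaller values of $h$ have the same property, since $r+\rho$ does not decrease along a minimising normal segment.

Every $p\in U$ has a nearest point on $\Sigma$, because the closed ball of radius $\rho(p)$ about $p$ lies in $B^n_R$. Hence the normal exponential map takes $\{0<h<c(x,\nu)\}$ injectively onto a subset of full measure in $U$. Its Jacobian is $\sin^{\ell-1}h\,\cos^kh\;J(h)$, where
\[
J(h)=\prod_{i=1}^k(1-\kappa_i\tan h)
\]
and $\kappa_i$ are the principal curvatures in the direction $\nu$. Each factor is positive for $h<c(x,\nu)$. Since $\sum\kappa_i=0$, we have
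\[
-\frac{J'}{J}=\frac{1}{\cos^2h}\sum_i\frac{\kappa_i}{1-\kappa_i\tan h}=\frac{\tan h}{\cos^2h}\sum_i\frac{\kappa_i^2}{1-\kappa_i\tan h}\geq0 .
\]
In particular $J\leq1$, so $X$ is locally integrable.

Define $\mathcal K:=-J'/(J\sin^{\ell-1}h\,\cos^kh)$ at $\exp_x(h\nu)$. Writing $f(h)=f(\exp_x(h\nu))$, the left side of \eqref{eq:HK} is the integral over the unit normal bundle of
\[
-\int_0^{c(x,\nu)}(fJ)'\,dh=f(x)-\lim_{h\uparrow c(x,\nu)}f(h)J(h)\leq f(x).
\]
For a totally geodesic disk, each normal geodesic minimises until it leaves $U$, so the limit is zero.
\end{proof}

\subsection{Legendre functions}
Set $\mu:=\frac{n-1}{2}\geq1$. Let $P=P_\mu$ be the Legendre function of degree $\mu$, that is, the smooth solution on $[1,\infty)$ of
\begin{equation}\label{eq:legendre}
(\eta^2-1)P''+2\eta P'=\mu(\mu+1)P,\qquad P(1)=1.
\end{equation}
For $j=1,2$, Laplace's integral formula \cite[Chapter III]{EMOT} reads
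\[
P^{(j)}(\eta)=\frac{(\mu-j+1)\cdots(\mu+j)}{(2j-1)\pi}\int_0^\pi\big(\eta+\sqrt{\eta^2-1}\cos\alpha\big)^{\mu-j}\sin^{2j}\alpha\,d\alpha .
\]
Consequently
\begin{equation}\label{eq:P}
P'(1)=\tfrac12\mu(\mu+1),\qquad P'\geq0,\qquad P''\geq0,
\end{equation}
and $P^{(j)}(\eta)\leq C\eta^{\mu-j}$ whenever $\mu\geq j$.

\section{Weighted monotonicity and the averaged area estimate}

In this section the codimension is arbitrary. We write $r_y$ for the distance from $y$, and $\nabla^\top,\nabla^\perp$ for the parts of the gradient tangent and normal to $\Sigma$. The vector field below has the same shape as the one in \cite{NZa}. The difference is that the area is weighted by a convex function of $\cos r$, which gives the divergence a sign for all $R$ and $y$.

\begin{theorem}\label{thm:weighted}
Suppose that $y\in\Sigma$. Then the quantity
\[
\int_{\Sigma\cap B^n_t(y)}(\cos r-\cos R)|\nabla^\top r_y|^2-\int_{\Sigma_0\cap B^n_t(y)}(\cos r-\cos R)
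\]
is monotone increasing for $t\in(0,\frac\pi2]$.
\end{theorem}

\begin{proof}
Let $\beta\in C_c^\infty((0,\frac\pi2))$ be nonnegative. Let $\Phi\geq0$ be a smooth convex function on $\mathbb R$ which vanishes on $(-\infty,c_0]$ for some $c_0>\cos R$. For $q\in(0,\frac\pi2)$ and $m\in\mathbb R$, set
\begin{align*}
a(q,m)&:=\frac{1}{\sin^{k-1}q}\int_q^{\pi/2}\beta(h)\,\Phi(m\cos h)\sin^{k-1}h\,dh,\\
b(q,m)&:=\int_q^{\pi/2}\frac{a_m(h,m)}{\cos^2h}\,dh .
\end{align*}
Then $a\geq0$, and $b_m\geq0$ by convexity. Both functions vanish if $q$ is near $\frac\pi2$, or if $m\cos q\leq c_0$.

On $B^n_{\pi/2}(y)$, put $m=\cos r/\cos r_y$. The field
\[
Y:=\cos^2r_y\,\nabla m=\cos r_y\,\nabla\cos r-\cos r\,\nabla\cos r_y
\]
is Killing. Define $W:=a(r_y,m)\nabla r_y+b(r_y,m)Y$ away from $y$. It vanishes outside a compact subset of $B^n_R\cap B^n_{\pi/2}(y)$. Since $a_m+b_q\cos^2q=0$, the mixed terms in its divergence cancel, and
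\begin{align*}
\div_\Sigma W&=-\beta(r_y)\Phi(\cos r)|\nabla^\top r_y|^2+ka\cot r_y\,|\nabla^\perp r_y|^2+b_m\cos^2r_y\,|\nabla^\top m|^2\\
&\geq-\beta(r_y)\Phi(\cos r)|\nabla^\top r_y|^2 .
\end{align*}
We apply the divergence theorem on $\Sigma\setminus B^n_\epsilon(y)$ and let $\epsilon\to0$. As $b=o(q^{1-k})$ and $m(y)=\cos r(y)$, we obtain
\[
\int_\Sigma\beta(r_y)\Phi(\cos r)|\nabla^\top r_y|^2\geq|\Sp^{k-1}|\int_0^{\pi/2}\beta(h)\,\Phi(\cos r(y)\cos h)\sin^{k-1}h\,dh .
\]
On $\Sigma_0$ we have $\cos r=\cos r(y)\cos r_y$, so the right side equals $\int_{\Sigma_0}\beta(r_y)\Phi(\cos r)$. To conclude, let $\Phi$ increase to $(\,\cdot-\cos R)_+$, and let $\beta$ approximate the indicator function of an interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The quantity in Theorem \ref{thm:weighted} tends to $0$ as $t\to0$, and $\Sigma_0\subset B^n_{\pi/2}(y)$. Hence
\[
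\int_\Sigma(\cos r-\cos R)\geq\int_{\Sigma_0}(\cos r-\cos R).
\]
If $t>r(y)$, applying this to $\Sigma\cap B^n_t$ gives $\widetilde Q(t)\geq0$. If $t\leq r(y)$, then $\Sigma_0\cap B^n_t$ is empty and there is nothing to prove.
\end{proof}

\section{Area monotonicity formulae}

We now prove parts (1) and (2) of Theorem \ref{thm:main}, and deduce the prescribed point estimate. Treating $r$ and $\rho$ as independent variables, set
\[
\omega(r,\rho):=\frac{\sin^{n-1}r}{\sin^{\ell-1}\rho\,\cos^k\rho}.
\]

\begin{lemma}\label{lem:criterion}
Let $T<R$ and $\theta\in C_c^\infty((0,T))$. Suppose that $\psi(r,\rho)$ is smooth for $r>0$, $\rho\geq0$, and that:
\begin{enumerate}
\item $\psi=0$ for $r+\rho\geq T$, and $\psi(r,0)=\int_r^T\theta$;
\item $(\omega\psi_r)_r=(\omega\psi_\rho)_\rho$ for $\rho>0$;
\item $|\psi_r|\leq Cr^{1-n}$;
\item $\psi\geq0$.
\end{enumerate}
Then
\begin{equation}\label{eq:criterion}
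\int_0^R\theta(t)\big(V(t)-V_d(t)\big)\,dt\geq\frac{1}{|\Sp^{\ell-1}|}\int_U\psi(r,\rho)\,\mathcal K .
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $d>0$. Define
\[
Z(r,\rho):=-\int_\rho^T(\omega\psi_r)(r,h)\,dh,
\]
extended by zero for $r+\rho\geq T$. By (1) and (2), we have $Z_\rho=\omega\psi_r$ and $Z_r=\omega\psi_\rho$.

Now regard $\psi$ and $Z$ as functions on $B^n_R$, and use polar coordinates $(r,e)\in(0,R)\times\Sp^{n-1}$ about $o$. Almost everywhere,
\begin{equation}\label{eq:exact}
\sin^{n-1}r\,\langle X,\nabla\psi\rangle=\omega\big(\psi_\rho+\psi_r\langle\nabla r,\nabla\rho\rangle\big)=\frac{d}{dr}Z\big(r,\rho(r,e)\big).
\end{equation}
For almost every $e$, the function $r\mapsto Z(r,\rho(r,e))$ is locally Lipschitz on $(0,R)$. Indeed, if $\ell=1$ then $Z$ is smooth up to $\rho=0$, while if $\ell\geq2$ then almost every ray from $o$ misses $\Sigma$.

For $0<\epsilon<d/4$, let $\zeta(r)$ equal $0$ on $[0,\epsilon]$ and $1$ on $[2\epsilon,R]$, and be linear in between. By \eqref{eq:exact},
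\[
-\int_U\langle X,\nabla(\zeta\psi)\rangle=\frac1\epsilon\int_{\Sp^{n-1}}\int_\epsilon^{2\epsilon}Z\big(r,\rho(r,e)\big)\,dr\,de-\int_U\psi\,\langle X,\nabla\zeta\rangle .
\]
On the support of $\nabla\zeta$ we have $|\rho-d|\leq2\epsilon$. By (3), in this range $Z_\rho$ is bounded and $\psi=O(\epsilon^{2-n})$. Therefore
\begin{equation}\label{eq:flux}
-\int_U\langle X,\nabla(\zeta\psi)\rangle=\frac{|\Sp^{n-1}|}{\epsilon}\int_\epsilon^{2\epsilon}Z(r,d)\,dr+O(\epsilon).
\end{equation}

The main term in \eqref{eq:flux} depends on $\Sigma$ only through $d$. By (4) we may apply Lemma \ref{lem:HK} to $f=\zeta\psi$. As $\int_\Sigma\psi(r,0)=\int\theta V\,dt$, this gives
\[
|\Sp^{\ell-1}|\int_0^R\theta V\,dt\geq\int_U\zeta\psi\,\mathcal K+\frac{|\Sp^{n-1}|}{\epsilon}\int_\epsilon^{2\epsilon}Z(r,d)\,dr+O(\epsilon).
\]
For a totally geodesic disk at distance $d$ from $o$, the same computation holds with equality and with $\mathcal K=0$. Subtracting the two and letting $\epsilon\to0$ proves \eqref{eq:criterion}.

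If $d=0$, choose points $o_i\notin\Sigma$ tending to $o$, and apply the above in the ball of radius $R-\dist(o,o_i)$ about $o_i$. Passing to this smaller ball does not change $\rho$ or $\mathcal K$ on the support of the integrand. The left sides of \eqref{eq:criterion} converge, and Fatou's lemma applies to the right sides.
\end{proof}

\begin{definition}
For $r>0$, $\rho\geq0$ and $r+\rho\leq t<\frac\pi2$, set
\[
\lambda:=\cot t\tan\rho\in[0,1),\qquad \eta:=\frac{\sin^2t+\sin^2r-\sin^2\rho}{2\sin t\sin r\cos\rho}.
\]
We will see below that $\eta\geq1$, with equality when $r+\rho=t$. Define
\begin{align*}
H(t,r,\rho)&:=\cos t\,\sin^{\mu-1}t\;\frac{\cos r}{\sin^{\mu+1}r}\;\sin\rho\,\cos^{\mu-1}\rho\;P'(\eta),\\
\chi(t,r,\rho)&:=(1-\lambda)^{-\mu}+\int_r^{t-\rho}H(t,q,\rho)\,dq .
\end{align*}
Given $T<\frac{\pi}{2}$ and $\theta\in C_c^\infty((0,T))$, we then put
\[
\psi_1(r,\rho):=\int_{r+\rho}^{T}\theta(t)\chi(t,r,\rho)\,dt,\qquad \psi_3:=\psi_1-\tan\rho\;\pr_\rho\psi_1,
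\]
both extended by zero for $r+\rho\geq T$.
\end{definition}

\begin{remark}
For surfaces in $\Sp^3$ we have $\mu=1$ and $P'=1$, and the kernel is simply $\chi=1+\cos t\,\sin\rho/\sin r$.
\end{remark}

\begin{lemma}\label{lem:solution}
If $\ell\in\{1,3\}$, then $\psi_\ell$ satisfies conditions (1)--(3) of Lemma \ref{lem:criterion}.
\end{lemma}

\begin{proof}
Condition (1) holds because $\chi(t,r,0)=1$. The equation in (2) may be written as
\begin{equation}\label{eq:wave}
\psi_{rr}+2\mu\cot r\,\psi_r=L_\ell\psi,
\end{equation}
where
\[
L_\ell:=\pr_\rho^2+\big((n-\ell)\tan\rho-(\ell-1)\cot\rho\big)\pr_\rho .
\]
We first show, for any $n\geq3$, that $\psi_1$ solves \eqref{eq:wave} with the operator $L_1$.

Introduce the variables
\[
s:=\sin r\cos\rho,\qquad \tau:=\cos r\sin\rho,\qquad z:=\sin t .
\]
Then $s\pm\tau=\sin(r\pm\rho)$ and $\eta=(z^2+s^2-\tau^2)/(2zs)$. In particular $\eta-1=((z-s)^2-\tau^2)/(2zs)$ is nonnegative, and vanishes when $z=s+\tau$. From $\eta_s=\frac1z-\frac\eta s$ and $\eta_\tau=-\frac{\tau}{zs}$ we find
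\[
\eta_s^2-\eta_\tau^2=\frac{\eta^2-1}{s^2},\qquad \eta_{ss}-\eta_{\tau\tau}=\frac{2\eta}{s^2}.
\]
By \eqref{eq:legendre}, for each fixed $z$ the function $u=P(\eta)$ solves
\begin{equation}\label{eq:EPD}
u_{ss}-u_{\tau\tau}=\frac{\mu(\mu+1)}{s^2}\,u .
\end{equation}
Define $g$ by $g(\sin t)=\theta(t)\sin^\mu t$, and let
\[
I(s,\tau):=\int_{s+\tau}^1g(z)P(\eta)\,dz.
\]
Since $\eta_s=\eta_\tau$ when $z=s+\tau$, applying first $\pr_s-\pr_\tau$ and then $\pr_s+\pr_\tau$ to $I$ produces no boundary terms. So $I$ solves \eqref{eq:EPD}, and hence so does
\[
w:=-I_\tau=g(s+\tau)+\int_{s+\tau}^1g(z)\frac{\tau}{zs}P'(\eta)\,dz .
\]
Now $\pr_r^2-\pr_\rho^2=(\cos^2\rho-\sin^2r)(\pr_s^2-\pr_\tau^2)$, so that
\begin{equation}\label{eq:w}
w_{rr}-w_{\rho\rho}=\mu(\mu+1)\Big(\frac{1}{\sin^2r}-\frac{1}{\cos^2\rho}\Big)w .
\end{equation}
On the other hand, $1-\lambda=\sin(t-\rho)/(\sin t\cos\rho)$, and so
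\begin{equation}\label{eq:psir}
\begin{split}
-\pr_r\psi_1&=\theta(r+\rho)\Big(\frac{\sin(r+\rho)\cos\rho}{\sin r}\Big)^\mu+\int_{r+\rho}^T\theta(t)H(t,r,\rho)\,dt\\
&=\frac{\cos^\mu\rho}{\sin^\mu r}\,w .
\end{split}
\end{equation}
Substituting this gives
\begin{multline*}
-\pr_r\big(\pr_r^2+2\mu\cot r\,\pr_r-L_1\big)\psi_1\\
=\frac{\cos^\mu\rho}{\sin^\mu r}\Big(w_{rr}-w_{\rho\rho}-\mu(\mu+1)\Big(\frac{1}{\sin^2r}-\frac{1}{\cos^2\rho}\Big)w\Big),
\end{multline*}
which is zero by \eqref{eq:w}. As $\psi_1$ vanishes for $r+\rho\geq T$, integrating in $r$ proves the claim.

Next, in the variable $x=\sin\rho$ we have
\[
L_\ell\, x^j=j(j-\ell)x^{j-2}+j(n-1-j)x^j,\qquad (1-\tan\rho\,\pr_\rho)x^j=(1-j)x^j .
\]
The differential operators $L_3(1-\tan\rho\,\pr_\rho)$ and $(1-\tan\rho\,\pr_\rho)L_1$ therefore agree on all powers of $x$, and so they are equal. Thus $\psi_3$ solves \eqref{eq:wave} with the operator $L_3$.

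Finally, for $t$ in the support of $\theta$ we have $1\leq\eta\leq C/r$ and $|\eta_\rho|\leq C/r$. The growth bound for $P'$ gives $H\leq Cr^{-2\mu}$. If $\ell=3$, then $\mu\geq2$, and the bound for $P''$ also gives $|H_\rho|\leq Cr^{-2\mu}$. Since $2\mu=n-1$, condition (3) follows from \eqref{eq:psir} and its $\rho$-derivative.
\end{proof}

The sign condition will come from the next lemma.

\begin{lemma}\label{lem:sign}
The function $\chi$ satisfies
\[
\chi\geq1,\qquad \chi-\tan\rho\;\chi_\rho\geq1,\qquad \chi_t+\tan t\;\chi\geq\tan t .
\]
\end{lemma}

\begin{proof}
The first inequality holds because $H\geq0$. For the others, note that
\[
\eta_\rho=-\sin\rho\,\frac{\cos^2\rho+\cos^2r-\sin^2t}{2\sin t\sin r\cos^2\rho}\leq0,\qquad \eta_t=\cos t\,\frac{z^2-s^2+\tau^2}{2z^2s}\geq0 .
\]
Here we used $\cos^2\rho+\cos^2r\geq1$, which holds as $r+\rho\leq\frac\pi2$, and $z\geq s$. By \eqref{eq:P} and $\mu\geq1$, it follows that $H/\sin\rho$ is nonincreasing in $\rho$ and that $H/\cos t$ is nondecreasing in $t$. That is,
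\begin{equation}\label{eq:Hsign}
H-\tan\rho\;H_\rho\geq0,\qquad H_t+\tan t\;H\geq0 .
\end{equation}

Let $H_0:=H(t,t-\rho,\rho)$ be the value of the integrand of $\chi$ at the upper limit, where $\eta=1$. Since $\cot(t-\rho)=(\cot t+\tan\rho)/(1-\lambda)$, we have
\[
H_0=\tfrac12\mu(\mu+1)\,\lambda\,(\cot t+\tan\rho)(1-\lambda)^{-\mu-1}.
\]
We also have $\tan\rho\;\lambda_\rho=\lambda(1+\tan^2\rho)$ and $\lambda_t=-\lambda(\tan t+\cot t)$. Put
\[
p(\lambda):=1-(\mu+1)\lambda+\tfrac12\mu(\mu+1)\lambda^2 .
\]
We differentiate the definition of $\chi$ and discard the integrals, which are nonnegative by \eqref{eq:Hsign}. This leaves
\begin{align*}
\chi-\tan\rho\;\chi_\rho&\geq(1-\tan\rho\,\pr_\rho)(1-\lambda)^{-\mu}+\tan\rho\;H_0\\
&=(1-\lambda)^{-\mu-1}\Big(p(\lambda)+\tfrac12\mu(\mu-1)\lambda\tan^2\rho\Big),\\
\chi_t+\tan t\;\chi&\geq(\pr_t+\tan t)(1-\lambda)^{-\mu}+H_0\\
&=(1-\lambda)^{-\mu-1}\Big(p(\lambda)\tan t+\tfrac12\mu(\mu-1)\lambda\cot t\Big).
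\end{align*}
Now $p$ is the second order Taylor polynomial at $0$ of $(1-\lambda)^{\mu+1}$, whose third derivative is nonpositive on $[0,1)$. Hence $p(\lambda)\geq(1-\lambda)^{\mu+1}$, and both inequalities follow.
\end{proof}

We can now prove the precise form of our main result.

\begin{theorem}\label{thm:precise}
Let $k\geq2$ and $R\in(0,\frac\pi2]$, and let $d=\dist(o,\Sigma)$.
\begin{enumerate}
\item If $n=k+1$, then $(V(t)-V_d(t))/\cos t$ is monotone increasing for $t\in(0,R)$.
\item If $n=k+3$, then for every $t\in(0,R]$,
\begin{equation}\label{eq:excess}
V(t)-V_d(t)\geq\frac{1}{4\pi}\int_{\{r+\rho<t\}}\mathcal K .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:embed}
If $n<k+3$, we may regard $\Sp^n$ as a totally geodesic submanifold of $\Sp^{k+3}$. This affects neither the minimality of $\Sigma$ nor $V$ and $d$. So (2) applies whenever $n\leq k+3$, with $\rho$ and $\mathcal K$ computed in $\Sp^{k+3}$.
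\end{remark}

\begin{remark}
The operator $1-\frac13\tan\rho\,\pr_\rho$ turns $\psi_3$ into a solution of \eqref{eq:wave} for $\ell=5$. That solution contains a term in $\theta'(r+\rho)$, and changes sign when $\theta$ is concentrated near a point. The argument below therefore does not extend in this way to higher codimension.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
For (1), let $\beta\in C_c^\infty((0,R))$ be nonnegative and take $\theta=-\beta'/\cos t$. Integrating by parts and using Lemma \ref{lem:sign},
\[
\psi_1=\frac{\beta\chi}{\cos t}\Big|_{t=r+\rho}+\int_{r+\rho}^T\beta(t)\,\frac{\chi_t+\tan t\;\chi}{\cos t}\,dt\geq0 .
\]
Lemmas \ref{lem:criterion} and \ref{lem:solution} then give
\[
-\int_0^R\beta'(t)\,\frac{V(t)-V_d(t)}{\cos t}\,dt\geq0 .
\]
Thus $(V-V_d)/\cos t$ has nonnegative distributional derivative. Being left-continuous, it is monotone increasing.

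For (2), let $\theta\in C_c^\infty((0,R))$ be nonnegative. By Lemma \ref{lem:sign},
\[
\psi_3=\tan\rho\;(\theta\chi)\big|_{t=r+\rho}+\int_{r+\rho}^T\theta(t)\,(\chi-\tan\rho\;\chi_\rho)\,dt\geq\int_{r+\rho}^T\theta(t)\,dt\geq0 .
\]
Lemmas \ref{lem:criterion} and \ref{lem:solution}, together with Fubini's theorem, give
\[
\int_0^R\theta(t)\big(V(t)-V_d(t)\big)\,dt\geq\frac1{4\pi}\int_0^R\theta(t)\Big(\int_{\{r+\rho<t\}}\mathcal K\Big)dt .
\]
So \eqref{eq:excess} holds for almost every $t$. Both sides are left-continuous, so it holds for all $t\in(0,R]$.
\end{proof}

\begin{corollary}\label{cor:area}
Let $k\geq2$, $n\leq k+3$ and $R\in(0,\frac\pi2]$. Let $\Sigma$ be a $k$-dimensional minimal submanifold in $B^n_R\subset\Sp^n$ with $\pr\Sigma\subset\pr B^n_R$ and $y\in\Sigma$. Then
\[
|\Sigma|\geq|B^k_{\underline r(y)}|.
\]
If $R<\frac\pi2$, equality holds exactly when $\Sigma$ is a totally geodesic disk whose closest point to $o$ is $y$. If $R=\frac\pi2$, equality holds exactly when $\Sigma$ is half of a great $k$-sphere.
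\end{corollary}

\begin{proof}
By Remark \ref{rmk:embed}, we may assume that $n=k+3$. Then \eqref{eq:excess} and \eqref{eq:disks} give
\[
|\Sigma|\geq V_d(R)+\frac1{4\pi}\int_U\mathcal K\geq V_{r(y)}(R)=|B^k_{\underline r(y)}| .
\]
If equality holds, then $\mathcal K=0$ almost everywhere, so each component of $\Sigma$ is a totally geodesic disk. A component at distance $d$ from $o$ already has area $V_d(R)$, so it is the only one. If $R<\frac\pi2$, then \eqref{eq:disks} also forces $d=r(y)$. The converse statements are clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
We have
\[
Q=\frac{V-V_d}{\cos t}+\frac{V_d-V_{r(y)}}{\cos t},
\]
and the second term is nonnegative and monotone increasing by \eqref{eq:disks}. By Theorem \ref{thm:precise} and Remark \ref{rmk:embed}, $Q$ is therefore monotone increasing if $n=k+1$, and nonnegative if $n\leq k+3$. As $Q$ is left-continuous and $\widetilde Q(t)=\int_0^tQ(h)\cos h\sin h\,dh$, the inequality $Q\geq0$ is equivalent to the monotonicity of $\widetilde Q$.

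Both $Q$ and $\widetilde Q$ tend to $0$ as $t\to0$, so if either is constant then $V=V_{r(y)}$ on $(0,R]$. By Corollary \ref{cor:area}, $\Sigma$ is then a totally geodesic disk. Hence $V_d=V_{r(y)}$ on $(0,R]$, which gives $d=r(y)$. Conversely, both quantities vanish identically for such a disk.
\end{proof}

\end{document}
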